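\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\inv}{^{-1}}
\newcommand{\cyc}[1]{\langle #1\rangle}
\newcommand{\alg}[1]{\textup{\texttt{#1}}}
\DeclareMathOperator{\Img}{Img}

\begin{document}

\title{Hydra groups in linear and quasi-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The groups $\Gamma_k$ of Dison \& Riley have Ackermannian Dehn functions. Dison, Einstein \& Riley solved their word problems in time $O(n^{3k^2+k+2})$. We solve them in time $O(n\log^c n)$, where $c$ does not depend on $k$. For the two underlying problems, membership in the distorted subgroup of a hydra group and evaluation of strings of Ackermann functions, we obtain the optimal bound of linear time. We also evaluate such strings in polynomial time when they are given by straight-line programs.

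\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} 20F10, 20F65, 68W32, 68Q25

\noindent\emph{Key words and phrases:} Ackermann functions, hydra, word problem, membership problem, linear time
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Ackermann functions and compressed integers}

Define $A_0(x)=x+1$ and $A_1(x)=2x$ on $\Z$. For $i\ge2$ define $A_i$ on $\N=\{0,1,\ldots\}$ by $A_i(0)=1$ and $A_i(x+1)=A_{i-1}(A_i(x))$. These functions are injective, so one can try to apply a word $w$ on the $A_i^{\pm1}$ to $0$, starting from its rightmost letter. The word is \emph{valid} if no letter meets an argument outside its domain. A short valid word can name an integer far too big to write down, and the problem is to learn about that integer from its name.

\begin{theorem}\label{T:Ack}
\textup{(a)} Given $k\ge1$ and a word $w$ of length $n$ on $A_0^{\pm1},\ldots,A_k^{\pm1}$, one can decide in time $O(k^2n)$ whether $w$ is valid, and if so find the sign of $w(0)$.

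\textup{(b)} For fixed $k$, the same can be done for a word given by a straight-line program, in time polynomial in the size of the program. The degree of the polynomial does not depend on $k$.
\end{theorem}

Our algorithms are deterministic. Time is measured on a random access machine whose cells hold integers with logarithmically many digits, with one input letter per cell. Simulation by a Turing machine has polynomial overhead of absolute degree, so our exponents remain independent of $k$ in that model too.

\subsection{The word problem and the membership problem}

Let $\theta$ be the automorphism of the free group $F=F(a_1,\ldots,a_k)$ with $\theta(a_1)=a_1$ and $\theta(a_i)=a_ia_{i-1}$ for $i>1$. Dison \& Riley \cite{DR} studied
\begin{align*}
G_k&=\langle\, a_1,\ldots,a_k,t \mid t\inv a_it=\theta(a_i)\ \ (1\le i\le k)\,\rangle,\\
H_k&=\langle a_1t,\ldots,a_kt\rangle\le G_k,\\
\Gamma_k&=\langle\, G_k,p\mid [p,a_it]=1\ \ (1\le i\le k)\,\rangle .
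\end{align*}
They proved that for $k\ge2$ both the distortion of $H_k$ in the \emph{hydra group} $G_k$ and the Dehn function of $\Gamma_k$ grow like $A_k$. So a solution of the word problem that applies relations one at a time is hopelessly slow. In contrast:

\begin{theorem}\label{T:WP}
There is an absolute constant $c$ such that, for every $k$, the word problem of $\Gamma_k$ is solvable in time $O(n\log^cn)$.
\end{theorem}

\begin{theorem}\label{T:MP}
Given $k$ and a word of length $n$ on the generators of $G_k$, one can decide in time $O(k^3n)$ whether it represents an element of $H_k$.
\end{theorem}

The implied constant in Theorem~\ref{T:WP} depends on $k$. Those in Theorems~\ref{T:Ack}(a) and~\ref{T:MP} are absolute. The latter two theorems are optimal in $n$, since the input has to be read. Theorem~\ref{T:WP} falls short of a linear bound by the factor $\log^cn$, which we have not been able to remove.

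\subsection{Comparison with earlier work}

Polynomial-time algorithms for all three problems are due to Dison, Einstein \& Riley \cite{DER,DER2}. We know of no later improvement of their bounds. For fixed $k$ the comparison is as follows.
\[
\begin{array}{l|l|l}
 &\text{\cite{DER}}&\text{here}\\ \hline
\text{Ackermann words}&O(n^{k+4})&O(n)\\
\text{membership in }H_k&O(n^{3k^2+k})&O(n)\\
\text{word problem of }\Gamma_k&O(n^{3k^2+k+2})&O(n\log^cn)
\end{array}
\]

We take three ideas from \cite{DER}: tracking the cosets $H_kt^r$ with Ackermann-like functions, using the recursion to cancel an inverse function against a function of different index, and exploiting the gaps in the images of these functions. The generators we use in Section~\ref{S:MP} come from the square-complex presentation of $G_k$ in \cite[\S1.2]{DR}. The resulting description of $G_k$ as an iterated HNN-extension is also used by Bridson, Riley \& Sale \cite{BRS} for the conjugacy problem.

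Solving word problems by free reduction of compressed words follows Lohrey \cite{Lohrey} and Schleimer \cite{Schleimer}. We use the string data structure of Mehlhorn, Sundar \& Uhrig \cite{MSU}, and balanced grammars as in Rytter \cite{Rytter}. Our codes for integers play the role that power circuits play for Baumslag's group in \cite{MUW}.

\subsection{Organization and strategy}

In Section~\ref{S:Ack} we evaluate a word in one pass, holding the current integer on a stack. This proves Theorem~\ref{T:Ack}(a).

In Section~\ref{S:MP} we prove Theorem~\ref{T:MP}. We rewrite the input, without lengthening it, into a form for which membership can be tested letter by letter. This avoids the free-by-cyclic normal form, whose length can be of order $n^k$, and it replaces the Piece Criterion of \cite{DER}.

The word problem calls for up to $n$ nested membership tests, so Theorem~\ref{T:MP} alone gives only a quadratic bound. To share work between the tests, we show in Section~\ref{S:SLP} that the partial function defined by a word is described by a single formula, apart from a few sporadic arguments. The formula for a concatenation can be found quickly from those for its two factors. This gives Theorem~\ref{T:Ack}(b) and, in Section~\ref{S:WP}, Theorem~\ref{T:WP}.

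\section{Linear-time calculation with Ackermann-compressed integers}\label{S:Ack}

\subsection{Preliminaries}

We may assume $k\ge2$. We treat two families of functions at once. In both, $f_1(x)=2x$ on $\Z$, and for $2\le i\le k$ the function $f_i$ is defined on the integers $x\ge d_i$ by
\[
f_i(d_i)=\mu_i,\qquad f_i(x+1)=f_{i-1}(f_i(x)).
\]
The \emph{Ackermann family} has $(d_i,\mu_i)=(0,1)$, so that $f_i=A_i$. The \emph{hydra family} has $(d_i,\mu_i)=(3-i,5-i)$. Put
\[
D=\Img f_2=\{\mu_22^j\mid j\ge0\}.
\]

\begin{lemma}\label{L:basic}
Let $2\le i\le k$.
\begin{enumerate}
\item $f_i$ is well defined and strictly increasing. It satisfies $f_i(x)>x$, and $f_i(x)\ge2^x$ when $x\ge0$.
\item Every value of $f_i$ other than $\mu_i$ lies in $\Img f_j$ for all $1\le j\le i$.
\item If $x\ne\mu_i$, then $f_i\inv(x)=f_i\inv(f_{i-1}\inv(x))+1$, and each side is defined when the other is.
\item $f_{i-1}^{-2}(\mu_i)$ is undefined.
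\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by induction on $i$ and $x$, using $\mu_i>d_i$ and, for $i\ge3$, $\mu_i\ge d_{i-1}$. The second value $f_i(d_i+1)$ is $2$ throughout the Ackermann family and $6$ throughout the hydra family, so it exceeds every $\mu_j$. Hence for $i\ge3$ a value of $f_i$ other than $\mu_i$ is a value of $f_{i-1}$ other than $\mu_{i-1}$, and (2) follows. Part (3) restates the recursion.

For (4), note that $\mu_2$ is odd. For $i\ge3$ we have $\mu_i<\mu_{i-1}$ in the hydra family. In the Ackermann family $f_{i-1}\inv(\mu_i)=0$, which is not a value of $f_{i-1}$.
\end{proof}

Iterating the recursion gives, for $1\le i<k$ and $a\in\Z$,
\begin{equation}\label{E:slide}
f_i^a(x)=f_{i+1}\bigl(f_{i+1}\inv(x)+a\bigr)\qquad\text{whenever the right side is defined.}
\end{equation}

An \emph{instruction} is one of $+1$, $-1$, $f_i$, $f_i\inv$. From now on we write words of instructions in their order of execution, from left to right. Theorem~\ref{T:Ack}(a) is the Ackermann case of the next result.

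\begin{prop}\label{P:eval}
For either family, one can decide in time $O(k^2n)$ whether a word of $n$ instructions is defined at $0$, and if so find the sign of the result.
\end{prop}

\subsection{The algorithm}

Put $S=3k^2n$ and $T=10S$. The algorithm \alg{Evaluate} stores the current integer $x$ as a list $c_0,(i_1,c_1),\ldots,(i_m,c_m)$, which means that
\[
x=c_m+X_m,\qquad X_0=0,\qquad X_j=f_{i_j}(c_{j-1}+X_{j-1}).
\]
The pairs are called \emph{levels}. Initially $m=0$ and $c_0=0$. Instructions are executed as follows, where ``halt'' means that the word is declared undefined.
\begin{enumerate}
\item For $\pm1$, add $\pm1$ to $c_m$.
\item For $f_i$, halt if $i\ge2$ and $x<d_i$. Otherwise append the level $(i,0)$.
\item For $f_r\inv$ with $m=0$, replace $c_0$ by $f_r\inv(c_0)$, or halt if that is undefined.
\item For $f_r\inv$ with $m\ge1$ and $s:=i_m<r$, replace the instruction by
\[
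f_s\inv,\quad f_{s+1}\inv,\,+1,\quad f_{s+2}\inv,\,+1,\quad\ldots,\quad f_r\inv,\,+1 .
\]
Call this an \emph{expansion}.
\item For $f_r\inv$ with $m\ge1$ and $s:=i_m\ge r$, halt if $r=1$ and $c_m$ is odd, or if $r\ge2$ and $c_m\neq0$. Otherwise replace $x$ by $z_r+c_m/2$, where
\[
z_s=c_{m-1}+X_{m-1},\qquad z_j=f_{j+1}(z_{j+1}-1)\quad(r\le j<s).
\]
If $s=r$, this deletes the last level and is called a \emph{pop}. If $s>r$, it replaces the last level by $s-r$ levels and is called a \emph{split}.
\end{enumerate}
After each step, as long as $m\ge1$ and $|f_{i_1}(c_0)|\le T$, replace $c_0$ by $c_1+f_{i_1}(c_0)$ and delete the first level.

\begin{Example}
In the Ackermann family, suppose $x=f_4(100)$ is stored with one level. The instruction $f_2\inv$ causes a split, giving $f_3(f_4(99)-1)$. If $f_3\inv,+1,f_4\inv$ come next, two pops leave $99$. If instead $+1,f_3\inv$ come next, the algorithm halts.
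\end{Example}

\begin{proof}[Proof of Proposition~\ref{P:eval}]
We first count steps. We claim that \emph{each input instruction causes at most one split}. This is clear if the instruction is not expanded. If it is, the first instruction of each expansion pops or halts at once. Apart from that instruction, the outstanding list has the following shape: each $f_q\inv$ has $q\ge2$ and is followed by one or more $+1$, and then by $f_{q+1}\inv$ or by the end of the list. Further expansions preserve this shape.

Suppose such an $f_q\inv$ causes a split. Then afterwards either $m=0$, or the last level is $(q+1,0)$. In the first case $m$ stays $0$ for the rest of the list. In the second, the next instruction $f_{q+1}\inv$, if there is one, meets $c_m\ne0$ and halts. This proves the claim.

So at most $kn$ levels are ever created. Every expansion is followed by a pop or a halt, so there are at most $kn+1$ expansions. Hence there are $O(k^2n)$ operations on instructions and levels. At most $S$ of them add $\pm1$ to some $c_j$, including those within splits. No other operation increases
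\[
\max\{|c_0|-T,0\}+|c_1|+\cdots+|c_m|,
\]
so this quantity is always at most $S$.

Next we check correctness. Between steps, if $m\ge1$ then $|X_1|>T$. By induction every $X_j$ with $j\ge1$ has $|X_j|>T$ and has the sign of $X_1$. So $x$ has that sign too, and $|x|>9S$. This settles the test in Step 2 and the final sign.

Since $x$ is none of the $\mu_j$, Step 4 is justified by repeated use of Lemma~\ref{L:basic}(3). In Step 5, $X_m$ is even, which deals with the test for $r=1$. If $r\ge2$, then $X_m\in D$, and $f_r\inv(x)$ can only exist if $x\in D$. As $|c_m|<X_m/2$, this forces $c_m=0$. Finally $z_j=f_j\inv(X_m)$, by downward induction on $j$ and the recursion.

All stored integers have absolute value at most $2T$. By Lemma~\ref{L:basic}(2), each $f_i$ with $i\ge2$ takes $O(\log T)$ values in that range, and all but one lie in $D$. Tables of these values and their preimages can be built in time $O(T+k\log T)$. After that, each operation takes constant time.
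\end{proof}

\section{A linear-time solution to the membership problem}\label{S:MP}

\subsection{The action on cosets}

Write $H=H_k$, and put
\[
\tau=v_0=t\inv,\qquad v_i=\tau^ia_i\tau^{1-i}\quad(1\le i\le k).
\]
The defining relations become $v_i\inv\tau v_i=v_{i-1}$. Equivalently, for all $e\in\Z$,
\begin{equation}\label{E:strip}
\tau^ev_i=v_iv_{i-1}^e,\qquad v_{i-1}^ev_i\inv=v_i\inv\tau^e .
\end{equation}
Sending every $v_i$ to $1\in\Z$ shows that each has infinite order. So $G_m=\cyc{v_0,\ldots,v_m}$ is an HNN-extension of $G_{m-1}$ with stable letter $v_m$.

A word on $v_0^{\pm1},\ldots,v_m^{\pm1}$ can be written as
\begin{equation}\label{E:frames}
w=g_0v_m^{\epsilon_1}g_1\cdots v_m^{\epsilon_r}g_r\qquad(\epsilon_j=\pm1),
\end{equation}
where the \emph{frames} $g_j$ involve only letters of smaller index. It is \emph{$m$-reduced} if no frame between $v_m\inv$ and $v_m$ lies in $\cyc\tau$, and no frame between $v_m$ and $v_m\inv$ lies in $\cyc{v_{m-1}}$. By Britton's Lemma \cite[IV.2]{LS}, two $m$-reduced words for the same element $g$ have the same sequence $\epsilon_1,\ldots,\epsilon_r$. Moreover, their prefixes before the $j$-th stable letter lie in the same left coset of $\cyc\tau$ if $\epsilon_j=1$, and of $\cyc{v_{m-1}}$ if $\epsilon_j=-1$. We write $|g|_m=r$.

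The one fact we import about $H$ is that $H\cap\cyc t=1$ \cite[Lemma 6.1]{DR}. It shows that the cosets
\[
[z]=H\tau^{z-4}\qquad(z\in\Z)
\]
are distinct. We call the set of them \emph{the line}. The group acts on cosets on the right, and $g\in H$ if and only if $[4]g=[4]$.

Let $\varphi_0(z)=z+1$ and $\varphi_1(z)=z+2$. For $i\ge2$ let $\varphi_i=f_{i-1}$, taken from the hydra family. Thus $\varphi_0,\varphi_1,\varphi_2$ have domain $\Z$, and for $i\ge3$ the domain of $\varphi_i$ is $z\ge4-i$. For all $i\ge1$ we have $\varphi_i(4-i)=6-i$ and $\varphi_i(z+1)=\varphi_{i-1}(\varphi_i(z))$.

The generator $b_i=a_it$ of $H$ equals $\tau^{-i}v_i\tau^{i-2}$, so $[4-i]v_i=[6-i]$. Then \eqref{E:strip} gives
\begin{equation}\label{E:rim}
[4-i+e]\,v_i=[6-i]\,v_{i-1}^e\qquad(e\in\Z).
\end{equation}
By induction on $i$, it follows that $[z]v_i=[\varphi_i(z)]$ whenever $\varphi_i(z)$ is defined. (This is the `if' direction of \cite[Proposition 3.1]{DER} in different coordinates.)

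Say that a word \emph{runs from $z$ to $z'$} if applying $\varphi_i^{\pm1}$ for each letter $v_i^{\pm1}$ in turn is defined at $z$ and yields $z'$. In that case $[z]w=[z']$. The converse can fail.

\begin{Example}
The words $v_3v_2$ and $\tau v_3$ are equal in $G_3$. The second runs from $0$ to $3$. The first does not, because $\varphi_3(0)$ is undefined.
\end{Example}

\subsection{Taut words}

The next definition excludes the behaviour in this example.

\begin{defn}
Every word on $v_0^{\pm1},v_1^{\pm1}$ is \emph{$1$-taut}. For $m\ge2$, the word \eqref{E:frames} is \emph{$m$-taut} if it is $m$-reduced, its frames are $(m-1)$-taut, and, when $m\ge3$:
\begin{enumerate}
\item $|v_{m-1}\inv g|_{m-1}=|g|_{m-1}+1$ for every frame $g$ that follows a letter $v_m$;
\item $|gv_{m-1}|_{m-1}=|g|_{m-1}+1$ for every frame $g$ that precedes a letter $v_m\inv$.
\end{enumerate}
\end{defn}

The inverse of an $m$-taut word is $m$-taut.

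\begin{lemma}\label{L:online}
Suppose $w$ is $m$-reduced and $[z]w=[z']$. As $w$ is applied to $[z]$, the coset reached just before any $v_m$, or just after any $v_m\inv$, lies on the line.
\end{lemma}

\begin{proof}
Take a shortest word on the $b_i^{\pm1}$ that represents $\tau^{z-4}w\tau^{4-z'}\in H$, and let $M$ be the highest index in it. Substitute $b_i=\tau^{-i}v_i\tau^{i-2}$. The result is $M$-reduced. Otherwise there would be a subword $b_M\inv hb_M$ with $h\in\cyc\tau$, or a subword $b_Mhb_M\inv$ that lies in $\cyc\tau$. Either way $h=1$, because $H\cap\cyc\tau=1$, and this contradicts minimality.

We may assume $w$ contains $v_m^{\pm1}$, and then Britton's Lemma gives $M=m$. In the substituted word, each prefix before a $v_m$ lies in $H\tau^{-m}$. So the corresponding prefix of $\tau^{z-4}w$ lies in $H\cyc\tau$. For $v_m\inv$, apply this to $w\inv$.
\end{proof}

\begin{lemma}\label{L:dead}
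Let $m\ge3$. No $(m-1)$-reduced word whose first letter is $v_{m-1}\inv$ takes $[6-m]$ to a point of the line.
\end{lemma}

\begin{proof}
If one did, Lemma~\ref{L:online} would give $y$ with $[y]v_{m-1}=[6-m]$. Now $6-m$ is not a value of $\varphi_{m-1}$: for $m=3$ it is odd, and for $m>3$ the least value is $7-m$. So $\varphi_{m-1}(y)$ is undefined, which requires $m>3$. By \eqref{E:rim}, $[7-m]v_{m-2}^{-a}=[6-m]$ for some $a\ge1$. This is impossible by induction on $m$.
\end{proof}

\begin{prop}\label{P:taut}
If $w$ is $m$-taut and $[z]w=[z']$, then $w$ runs from $z$ to $z'$.
\end{prop}

\begin{proof}
We induct on $m$, the case $m=1$ being clear. By Lemma~\ref{L:online}, each letter $v_m$ is applied to a point $[y]$ of the line. It suffices to show that $\varphi_m(y)$ is always defined. Indeed, the same statement for $w\inv$ then handles the letters $v_m\inv$, so every frame starts and ends on the line and the induction hypothesis applies to it.

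Suppose $\varphi_m(y)$ is undefined. Then $m\ge3$. Writing $v=v_{m-1}$, we have $[y]v_m=[6-m]v^{-a}$ with $a\ge1$, by \eqref{E:rim}. Let $g$ be the next frame. By tautness $v^{-a}g$ is $(m-1)$-reduced, so $[6-m]v^{-a}g$ is off the line by Lemma~\ref{L:dead}. By Lemma~\ref{L:online}, $g$ must therefore be followed by $v_m\inv$, and $[6-m]v^{-a}g=[y']v_m$ for some $y'$ with $\varphi_m(y')$ undefined. Using \eqref{E:rim} again, we find $a'\ge1$ such that
\[
u=v^{-a}gv^{a'}\quad\text{fixes }[6-m].
\]

By Lemma~\ref{L:dead}, $u$ is not $(m-1)$-reduced. By tautness, this can only happen if $g=\tau^e$ in the group. Here $e\ne0$, since $w$ is $m$-reduced. So $u$ equals $v^{-(a-1)}v_{m-2}^ev^{a'-1}$, and this word is $(m-1)$-reduced because $m-2\ge1$. Lemma~\ref{L:dead}, applied to it and to its inverse, gives $a=a'=1$.

Thus $v_{m-2}^{|e|}$ fixes $[6-m]$. But $6-m$ is positive or lies in a domain on which $\varphi_{m-2}$ strictly increases its argument, so in every case its iterates under $\varphi_{m-2}$ are defined and strictly increasing. This is a contradiction.
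\end{proof}

\subsection{Our algorithm in detail}

The \emph{approach} to an occurrence of $v_m^{\pm1}$ in a word is the longest subword that ends just before it and involves only smaller indices. Call a freely reduced word \emph{settled} if, for all $m\ge1$, no $v_m$ has approach $\tau^e$ and no $v_m\inv$ has approach $v_{m-1}^e$, where $e\ne0$. Here we compare words literally. The frames of a settled word are settled.

\begin{lemma}\label{L:settled}
A settled word on $v_0^{\pm1},\ldots,v_m^{\pm1}$ is $m$-reduced (for $m\ge1$). If it represents $\tau^e$ or $v_m^e$, then it is literally that power.
\end{lemma}

\begin{proof}
We induct on $m$. By the induction hypothesis, a frame that precedes $v_m$ and lies in $\cyc\tau$ is empty. So is a frame that precedes $v_m\inv$ and lies in $\cyc{v_{m-1}}$. As the word is freely reduced, it is therefore $m$-reduced.

If it represents $\tau^e$, it has no stable letters, and the induction hypothesis applies. If it represents $v_m^e$ with $e\ne0$, then by Britton's Lemma its first frame is of one of the two kinds above, so is empty. Cancel the first letter and repeat.
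\end{proof}

\begin{lemma}\label{L:settle}
There is an algorithm \alg{Settle} which converts a word of length $n$ into a settled word for the same element, of length at most $n$, in time $O(n)$. The constant is absolute.
\end{lemma}

\begin{proof}
We store words as lists of \emph{syllables} $v_m^b$, each a pair of integers. We keep a settled word on a stack, followed by a list of pending syllables which is initially the input. In each round we remove the first pending syllable $v_m^b$, let $\epsilon$ be the sign of $b$, and take the first of these actions that applies.
\begin{itemize}
\item \emph{Cancel.} If the top of the stack is a power of $v_m$ of the opposite sign, cancel as many letters as possible. Return what is left of $v_m^b$ to the front of the pending list.
\item \emph{Transport.} Suppose the first letter of $v_m^b$ would have a forbidden approach $\kappa$, which is then the top syllable. Remove $\kappa$, and write $\kappa v_m^\epsilon=v_m^\epsilon\kappa'$ using \eqref{E:strip}. Put $v_m^\epsilon,\kappa',v_m^{b-\epsilon}$ at the front of the pending list, omitting the last if it is empty. For $m=1$ put $v_1^b,\kappa$ there instead.
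\item \emph{Push.} Put $v_m^b$ on the stack, merging it with the top syllable if that is a power of $v_m$.
\end{itemize}
A round takes constant time, since it inspects at most two syllables of the stack. It does not increase the total length, and a cancellation decreases it. So there are at most $n/2$ cancellations.

After a transport, the stack is empty or ends with a letter of index at least $m$. Unless the next round is a cancellation, the new syllables are all simply pushed. (For $m\ge2$, the approach $\kappa'$ is not forbidden for $v_m^{\epsilon}$, because $v_{m-1}\ne\tau$.) So each transport is triggered either by an input syllable or by one of at most three syllables attributable to a cancellation. Hence there are $O(n)$ transports, and $O(n)$ rounds in all.
\end{proof}

\begin{lemma}\label{L:tauten}
There is an algorithm \alg{Tauten}$_m$ which converts a word of length $n$ on $v_0^{\pm1},\ldots,v_m^{\pm1}$ into an $m$-taut word for the same element, of length at most $n$, in time $O(mn)$.
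\end{lemma}

\begin{proof}
For $m=1$ there is nothing to do. Otherwise run \alg{Settle}, which gives an $m$-reduced word with settled frames. For $m=2$ we are finished. Let $m\ge3$, and write $v=v_{m-1}$ and $|\cdot|=|\cdot|_{m-1}$.

For a settled frame $g$, the equality $|v\inv g|=|g|+1$ fails only if $g$ starts with $g_0v$, where $g_0$ is its first frame and lies in $\cyc\tau$. Then $g_0$ is empty by Lemma~\ref{L:settled}. So we proceed as follows.
\begin{enumerate}
\item From each frame that follows a $v_m$, remove the longest prefix $v^a$ with $a\ge0$, using $v_mv^a=\tau^av_m$.
\item For each frame $g$ that precedes a $v_m\inv$, settle $g\inv$ and remove its longest prefix $v^a$ with $a\ge0$. This writes $g=g'v^{-a}$. Replace $g$ by $g'$, using $v^{-a}v_m\inv=v_m\inv\tau^{-a}$.
\end{enumerate}
The second step preserves what the first achieved. Indeed $|g|=|g'|+a$, so $|v\inv g|=|g|+1$ implies $|v\inv g'|=|g'|+1$.

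We insert the powers of $\tau$ after both steps. They go at the right ends of frames that precede $v_m$, and at the left ends of frames that follow $v_m\inv$. No condition is imposed at those ends, and the condition at the other end is unaffected because $\tau\in G_{m-2}$. The word is still $m$-reduced, since we have only moved powers across stable letters by \eqref{E:strip}.

Finally run \alg{Tauten}$_{m-1}$ on each frame. This does not change the elements that the frames represent. No step increases length, and each level of the recursion takes total time $O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:MP}]
Rewrite the input on the $v_i$, using $a_i=\tau^{-i}v_i\tau^{i-1}$. The length is then at most $2kn$. Apply \alg{Tauten}$_k$. By Proposition~\ref{P:taut}, the input represents an element of $H$ if and only if the resulting word runs from $4$ to $4$. This is a question about $O(kn)$ instructions for the hydra family, and Proposition~\ref{P:eval} answers it in time $O(k^3n)$.
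\end{proof}

\section{Efficient calculation with straight-line programs}\label{S:SLP}

In this section we fix $k$ and one of the two families. Implied constants may depend on $k$.

A \emph{straight-line program} is a list of \emph{nodes}. Each is either an instruction, of depth $1$, or the concatenation $\sigma_1\sigma_2$ of two earlier nodes, of depth one more than the larger of their depths. A node $\sigma$ defines a strictly increasing partial function on $\Z$, which we also call $\sigma$. A \emph{query} specifies a node $\sigma$ and integers $x,x'$. It asks whether $\sigma(x)$ is defined, and if so how it compares with $x'$.

\begin{prop}\label{P:SLP}
There is an absolute constant $c_0$ with the following property. Suppose we are given $\Delta$, and then, one at a time, $M\le2^\Delta$ requests. Each request adds a node of depth at most $\Delta$ or is a query with $|x|,|x'|\le2^\Delta$. Then the requests can be served in total time $O(M\Delta^{c_0})$.
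\end{prop}

Theorem~\ref{T:Ack}(b) follows by taking $\Delta$ to be the number of nodes and making the single query with $x=x'=0$.

We may assume $\Delta$ is large compared with $k$. Call an integer \emph{small} if it has $O(\Delta)$ binary digits. Call a task \emph{cheap} if it takes time $O(\Delta^{c'})$ for an absolute constant $c'$.

\subsection{Strings, expressions and codes}

Mehlhorn, Sundar \& Uhrig \cite{MSU} give a deterministic data structure for a family of strings. It can create a one-letter string, concatenate two strings, split a string at a given position, and test two strings for equality, all without destroying its inputs. An equality test takes constant time. The $j$-th operation, if it creates a string of length $\ell$, takes time $O(\log\ell\,(\log j\log^*j+\log\ell))$.

Our strings will have small length, so these operations are cheap. We also keep each string as a balanced tree, so that any letter can be read. Longest common prefixes and suffixes can be found cheaply by binary search. Hence so can lexicographic order, and we can maintain dictionaries whose keys are strings.

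A \emph{long integer} is one whose two's-complement binary expansion has small length and is stored as such a string. It is cheap to compare long integers, to find the lowest digit at which two differ, and to add or remove low digits. It is also cheap to add $q2^j$ for small $q$ and $j$, because a carry runs through a stretch of equal digits whose end is found by a common-prefix computation. Therefore, if $e$ and $|C|/2^e$ are small, it is cheap to form $C+2^eC'$, and to form $(C'-C)/2^e$ or see that it is not an integer.

A \emph{block} is a composite $f_{i_1}^{a_1}\circ\cdots\circ f_{i_l}^{a_l}$ with $l\ge1$, $i_1>\cdots>i_l\ge2$ and all $a_j\ge1$. An \emph{expression} is a formula
\[
P(y)=C_0+B_1\bigl(C_1+B_2(\cdots C_{r-1}+B_r(C_r+2^ey)\cdots)\bigr),
\]
where $r,e\ge0$, the $B_j$ are blocks, and the \emph{offsets} $C_j$ are integers with $C_1,\ldots,C_{r-1}\ne0$. For $r=0$ it is $C_0+2^ey$. An expression is strictly increasing, and if it is defined at $y$ then it is defined at all larger integers. We store it as the string of \emph{pairs} $(C_0,B_1)\cdots(C_{r-1},B_r)$, together with $C_r$ and $e$. Pairs are given names through a dictionary.

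The \emph{size} of $P$ is the least integer $s\ge1$ which bounds $r$, $e$, all exponents in the blocks, $|C_r|/2^e$, and $\log_2|C_j|$ for $j<r$. In Lemma~\ref{L:rules} we will fix a small integer $K\ge2^\Delta$ that bounds the sizes of all the expressions we use.

Put $\Omega=\mu_22^{K+4}$, and call $x$ \emph{large} if $x\ge3\Omega/4$. A large $x$ can be written uniquely as
\[
x=C+X,\qquad X\in D,\qquad -X/4\le C<X/2,
\]
and then $X\ge\Omega$. We define the \emph{code} of an integer $x$ recursively. If $x$ is not large, its code is its binary expansion. If $x$ is large, write $X=f_i(y)$ with $i\le k$ maximal. The code of $x$ is then the pair $(C,f_i)$ followed by the code of $y$. If the code of $y$ begins with a pair of offset $0$, we amalgamate the two pairs. This does produce a block, because by \eqref{E:slide} and the maximality of $i$ the next index is at most $i$.

Thus a code is a string of pairs followed by a long integer, and two integers are equal exactly when their codes are.

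\begin{lemma}\label{L:prim}
The following operations on codes are cheap, including the test of whether the result exists.
\begin{enumerate}
\item Given a value $X$ of some $f_i$ with $i\ge2$, and a long integer $C$, find $C+X$. Conversely, given $x$ and $|C|\le2^K$, find $x-C$ provided it lies in $D\cup\{\mu_2,\ldots,\mu_k\}$.
\item Find $f_i^a(x)$, where $i\ge2$ and $|a|\le K$.
\item Find $C+2^ex$ or $(x-C)/2^e$, where $e\le K$ and $|C|/2^e\le K$.
\end{enumerate}
Each increases the largest of the lengths and exponents involved by at most $O(K)$.
\end{lemma}

\begin{proof}
The values of each $f_i$ below a small bound can be listed cheaply. Using these lists and Lemma~\ref{L:basic}(3), we can pass cheaply between the binary expansion of a long integer and its code, since its leading digits determine $X$.

(1) If $X$ is large and $-X/4\le C<X/2$, insert $C$ as the first offset. Otherwise $X$ has at most $O(K)$ more digits than $C$, and we add in binary. For the converse, if $x$ is large, then $x-C\in D$ exactly when $C$ is the first offset of $x$. If $x$ is not large, the lowest digit at which $x$ and $C$ differ determines the only candidate in $D$. We test it and the $\mu_i$ by addition.

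(2) Let $a\ne0$. First suppose $x$ is large, with first offset $C$ and first letter $f_s$.
\begin{itemize}
\item If $C=0$ and $s>i$, use \eqref{E:slide}. This calls (2) with index $i+1$, and (3) with $e=0$. If $f_{i+1}\inv(x)+a<d_{i+1}$, the answer is instead a negative power of $f_i$ applied to $\mu_{i+1}$, which we compute directly.
\item Otherwise, if $a>0$, put $(0,f_i^a)$ in front, amalgamating if $C=0$. This is the code, because by Lemma~\ref{L:basic}(3) a large value $f_i(y)$ lies in $\Img f_{i+1}$ only if $y$ does.
\item Otherwise $a<0$. The result is undefined if $C\ne0$ or $s<i$. If $C=0$ and $s=i$, delete as many as possible of the leading letters $f_i$, up to $|a|$, and continue with the remaining power.
\end{itemize}
If $x$ is not large, apply one letter at a time. By Lemma~\ref{L:basic}(1), within $O(\Delta)$ steps we finish, or leave the domain, or reach a value whose image is large. In the last case use \eqref{E:slide} if that value lies in $\Img f_{i+1}$, and otherwise put the remaining power of $f_i$ in front.

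(3) If $x$ is not large, work in binary. If $x=C'+X$ is large, then $X/2^e\in D$, and
\[
C+2^ex=(C+2^eC')+f_1^e(X),\qquad \frac{x-C}{2^e}=\frac{C'-C}{2^e}+f_1^{-e}(X).
\]
For $e>0$ find $f_1^{\pm e}(X)$ from \eqref{E:slide}. Then apply (1).

Every use of \eqref{E:slide} raises the index, so there are $O(1)$ calls in all. The growth bound can be read from the formulas.
\end{proof}

Call an expression $P$ \emph{tame at $y$} if it is defined at $y$ and either $r\le2$ or
\[
B_{r-1}\bigl(C_{r-1}+B_r(C_r+2^ey)\bigr)\quad\text{is large.}
\]

\begin{lemma}\label{L:tame}
Let $P$ have size at most $K$.
\begin{enumerate}
\item If $P$ is tame at $y$, it is tame at all larger integers. If $y\ge5K$, then $P$ is tame at $y$ and $P(y)\ge y-K$.
\item There are only $O(\Delta)$ integers at which $P$ is defined but not tame.
\item It is cheap to test whether $P$ is tame at $y$, and if so to find $P(y)$.
\item There is a cheap procedure which, given $x$, either fails or returns $y$ with $P(y)=x$. It succeeds whenever $x=P(y)$ and $P$ is tame at $y$.
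\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim is monotonicity. For the second, $C_r+2^ey\ge y-K\ge4K$. If $u\ge4K$, then $C_{j-1}+B_j(u)\ge2^u-2^K\ge2^{u-1}\ge u$.

(2) If $P$ is defined but not tame at $y$, then the argument of $B_{r-1}$ lies between $-k$ and $K+6$. So the value of $B_r$ lies in a fixed interval of length $O(K)$. That interval contains $O(\log K)$ elements of $D\cup\{\mu_2,\ldots,\mu_k\}$.

(3) and (4) For $r\le2$ use Lemma~\ref{L:prim}. Let $r\ge3$, and suppose the displayed value $X$ is large. Then $u=C_{r-2}+X$ is large and has nonzero first offset, so it is not a value of any $f_i$ with $i\ge2$. As in Lemma~\ref{L:prim}(2), applying $B_{r-2}$ merely puts that block in front of the code of $u$. The same argument applies to $B_{r-3},\ldots,B_1$ in turn. So $P(y)$ is defined, and its code consists of the first $r-2$ pairs of $P$ followed by the code of $u$.

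Thus for (3) we evaluate the two innermost blocks by Lemma~\ref{L:prim} and then concatenate. For (4) we check for and delete those $r-2$ pairs, and then undo the rest by Lemma~\ref{L:prim}.
\end{proof}

\subsection{Calculating with expressions}

The formulas in Lemma~\ref{L:prim} can be applied \emph{formally} to an expression $Q$ in place of $x$. If $Q$ has a block, we treat it as the code of a large integer: offsets are simply inserted or removed, and \eqref{E:slide} is used without checking domains. If $Q$ has no block, we compose affine maps directly and put positive powers of $f_i$ in front. (We will never apply a negative power of $f_i$, $i\ge2$, to an expression without blocks.)

In this way we can cheaply compose two expressions. To form $P\circ Q$, apply the affine part of $P$ and its two innermost blocks, with their offsets, to $Q$. Then concatenate with the remaining pairs of $P$.

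Consider a calculation made of $O(1)$ such formal operations on expressions in a variable $y$. Call an integer $y$ \emph{good} if every expression occurring in the calculation is tame at $y$. By Lemma~\ref{L:tame}, goodness is cheap to test and passes to larger integers.

\begin{lemma}\label{L:formal}
At a good $y$, the formal results take the true values. Among the $y$ at which the starting expression is defined and the true results exist, only $O(1)$ make some occurring expression undefined, and only $O(\Delta)$ are not good.
\end{lemma}

\begin{proof}
Every step is an exact identity, except that \eqref{E:slide} needs its right side to be defined. This gives the first claim.

Suppose \eqref{E:slide} is used on a value $x$ of $f_s$ with $s>i$, and that $f_i^a(x)$ exists although the right side does not. If $x\notin\Img f_{i+1}$, then $x=\mu_s$ by Lemma~\ref{L:basic}(2). Otherwise $f_{i+1}\inv(x)+a=d_{i+1}-1$, by Lemma~\ref{L:basic}(4). As expressions are injective, each possibility accounts for at most one $y$. There are $O(1)$ uses of \eqref{E:slide}. The last claim now follows from Lemma~\ref{L:tame}(2).
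\end{proof}

The next subroutine, \alg{Match}, solves an equation $P(y)=Q(y')$ between two expressions.
\begin{enumerate}
\item Delete the longest common prefix of their strings of pairs.
\item Suppose both still have blocks. If their first offsets differ, report \emph{sparse}. Otherwise their first blocks differ. Name the two sides so that, at the highest index where the exponents in these blocks differ, the block $B$ of $P$ has the smaller exponent (possibly $0$). Remove the common offset and formally apply $B\inv$ to both sides. If $P$ still has a block, report \emph{sparse}.
\item Now one side, say $P=C+2^ey$, has no block. If neither has a block, let $P$ be a side with the smaller $e$. If the first offset of $Q$ is congruent to $C$ modulo $2^e$, return $y=R(y')$, where $R=(Q-C)/2^e$ is calculated formally. Otherwise report \emph{sparse}.
\end{enumerate}

\begin{lemma}\label{L:match}
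\alg{Match} is cheap. If it reports sparse, the equation has $O(1)$ solutions. Suppose it returns $y=R(y')$. Then $(R(y'),y')$ is a solution whenever $y'$ is good and the original $P$ is defined at $R(y')$, and all but $O(\Delta)$ solutions are of this form.
\end{lemma}

\begin{proof}
Step 1 applies the same injective partial map to both sides.

In Step 2, the letters of $B$ down to and including the critical index cancel literally. They leave $Q$ with first offset $0$ and with a first letter of that index. Each remaining power $f_j^a$ in $B$ is then undone by \eqref{E:slide}, which leaves first offset $0$ and a first letter of index greater than $j$. So the formal calculation is possible. If $P$ still has a block afterwards, then its first offset is nonzero while that of $Q$ is $0$.

So in both sparse cases of Step 2 we reach an equation $C+X=C'+X'$ with $C\ne C'$, where $X$ and $X'$ are values of blocks. A nonzero integer is a difference of two elements of $D$ in at most one way. There are $O(1)$ further solutions in which $X$ or $X'$ is some $\mu_i$.

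In the sparse case of Step 3 there are no solutions if $Q$ has no block. Otherwise $Q=C'+X'$, and $X'$ must lie in a fixed nonzero residue class modulo $2^e$. That class contains at most one element of $D$.

The remaining assertions follow from Lemma~\ref{L:formal}.
\end{proof}

\subsection{Rules and sporadic arguments}

A \emph{rule} for a node $\sigma$ is a triple $(V,U,\beta)$, where $V$ and $U$ are expressions and $\beta\in\Z\cup\{-\infty\}$, such that
\[
\text{$V$ and $U$ are tame at $y$, and }\ \sigma(V(y))=U(y),\qquad\text{for all integers }y\ge\beta .
\]
We allow $\beta=-\infty$ only if $V$ and $U$ have no blocks. An integer in the domain of $\sigma$ is \emph{regular} if it is $V(y)$ for some $y\ge\beta$, and \emph{sporadic} otherwise. A node may also be given no rule, and then its whole domain is sporadic.

\begin{lemma}\label{L:rules}
As each node is added, we can cheaply give it a rule, or no rule, so that:
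\begin{enumerate}
\item every sporadic integer is less than every regular one;
\item a node of depth $\delta$ has $O(\delta\Delta)$ sporadic integers;
\item all expressions that occur have small size, and each finite $\beta$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
An instruction has an evident rule with no sporadic integers. For instance $f_i$, with $i\ge2$, has the rule $(y,f_i(y),d_i)$, and $f_i\inv$ has the rule $(f_i(y),y,d_i)$.

Let $\sigma=\sigma_1\sigma_2$, with $\sigma_1$ executed first. If either factor has no rule, give $\sigma$ none. Its domain then injects into the sporadic set of that factor. Otherwise let the rules be $(V_j,U_j,\beta_j)$, and run \alg{Match} on $U_1(y)=V_2(y')$. If it reports sparse, give $\sigma$ no rule.

Suppose it returns $y=R(y')$. (The case $y'=R(y)$ is symmetric.) Put $V=V_1\circ R$, calculated formally, and $U=U_2$. Consider the conditions
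\[
y'\ge\beta_2,\qquad y'\text{ is good for the calculations of $R$ and $V$},\qquad R(y')\ge\beta_1 .
\]
Together they pass to larger integers. Let $\beta$ be the least $y'$ satisfying them, or $-\infty$ if all integers do. By Lemmas~\ref{L:formal} and~\ref{L:match}, $(V,U,\beta)$ is a rule for $\sigma$.

For (1) and (2), list the domain of $\sigma$ in increasing order. The $x$ that are sporadic for $\sigma_1$ form an initial segment of the list. So do the $x$ for which $\sigma_1(x)$ is sporadic for $\sigma_2$. The union of two initial segments is the longer of them. The other members of the list correspond, in order, to solutions of $U_1(y)=V_2(y')$ with $y\ge\beta_1$ and $y'\ge\beta_2$. In the sparse case there are $O(1)$ of these. Otherwise those with $y'\ge\beta$ are regular, and by Lemmas~\ref{L:formal} and~\ref{L:match} only $O(\Delta)$ have $y'<\beta$.

This proves (1). It also shows that the number of sporadic integers for $\sigma$ exceeds the \emph{larger} of the numbers for $\sigma_1$ and $\sigma_2$ by only $O(\Delta)$. That gives (2).

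For (3), inspection of the formulas shows that a formal operation on inputs of size at most $s$ gives expressions of size $O(s)$. We use $O(1)$ operations per node, so all sizes are $2^{O(\Delta)}$. Formal operations make no reference to $K$, so we may fix $K\ge2^\Delta$ in advance to be such a bound.

By Lemma~\ref{L:tame}(1), $\beta\le\max\{\beta_2,\beta_1+K,5K\}$. If $\beta_2$ is finite, then $\beta\ge\beta_2$. If $\beta_1$ is finite, then $\beta\ge-|\beta_1|-K-k$. This is because an expression with a block is undefined below $-K-k$, while an expression without one is less than $\beta_1$ below $-|\beta_1|-K$. If $\beta_1=\beta_2=-\infty$, then no blocks occur and $\beta=-\infty$. So every finite $\beta$ has absolute value $O(K\Delta)$, and it can be found cheaply by binary search.
\end{proof}

The algorithm never has to find the sporadic integers. It only remembers the ones it meets.

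\begin{proof}[Proof of Proposition~\ref{P:SLP}]
Give each node its rule, if any, and an initially empty table. To evaluate $\sigma$ on the code of $x$, proceed as follows.
\begin{enumerate}
\item If $\sigma$ has a rule $(V,U,\beta)$, try to solve $V(y)=x$ by Lemma~\ref{L:tame}(4). If this gives $y\ge\beta$, return $U(y)$.
\item If $x$ is in the table of $\sigma$, return the value stored there.
\item If $\sigma$ is an instruction, fail. Otherwise evaluate $\sigma_1$ and then $\sigma_2$ recursively, failing as soon as either fails. On success, enter $x$ and $\sigma(x)$ in the table and return $\sigma(x)$.
\end{enumerate}
Step 1 handles every regular $x$. So only sporadic integers are entered in tables, and each table has $O(\Delta^2)$ entries by Lemma~\ref{L:rules}. Each call is therefore cheap, apart from its two recursive calls.

A call that reaches Step 3 and succeeds makes a new table entry, so there are $O(M\Delta^2)$ such calls in all. Within one query, the calls that fail form a single descending chain of nodes, so there are at most $\Delta$ of them. Hence there are $O(M\Delta^2)$ calls altogether. Each adds $O(K)$ to the largest length or exponent in any code, so these remain small, as we assumed throughout.
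\end{proof}

\section{Conclusion: the word problem}\label{S:WP}

We now return to the hydra family. We will store subwords of the input as compressed elements of $F$, where cancellation is easy to find. The point to check is that the resulting words still run when they should.

Words on $\tau^{\pm1}$ and the $a_i^{\pm1}$ run via the substitution $a_i=\tau^{-i}v_i\tau^{i-1}$. Thus $a_i$ acts by $\alpha_i(z)=\varphi_i(z-i)+i-1$. With $\alpha_0$ the identity, the recursion for $\varphi_i$ becomes
\begin{equation}\label{E:alpha}
\alpha_i(z+1)=\alpha_{i-1}(\alpha_i(z))+1\qquad\text{whenever $\alpha_i(z)$ is defined.}
\end{equation}
If a word runs from $z$ to $z'$, then so does its free reduction. We identify elements of $F$ with reduced words.

\begin{lemma}\label{L:raise}
If $u\in F$ runs from $z$ to $z'$, then $\theta\inv(u)$ runs from $z+1$ to $z'+1$.
\end{lemma}

\begin{proof}
It suffices to treat $u=a_i$. We induct on $i$, the case $i=1$ being clear. For $i>1$ we have $\theta\inv(a_i)=a_i\,\theta\inv(a_{i-1})\inv$. By \eqref{E:alpha}, $a_i$ runs from $z+1$ to $\alpha_{i-1}(z')+1$. By the induction hypothesis, $\theta\inv(a_{i-1})$ runs from $z'+1$ to that same integer.
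\end{proof}

\begin{prop}\label{P:high}
Let $g\in G_k$ be given by a word of length at most $n$ on $t^{\pm1}$ and the $a_i^{\pm1}$. Suppose $g=\tau^hu\tau^{-h'}$, where $u\in F$ and $h\ge2kn+k$. Then $g\in H$ if and only if $u$ runs from $4+h$ to $4+h'$.
\end{prop}

\begin{proof}
If $u$ so runs, then $[4]g=[4]$. Conversely, let $g\in H$. By Lemma~\ref{L:tauten} and Proposition~\ref{P:taut}, $g$ is represented by a word of length at most $2kn$ on the $v_i^{\pm1}$ which runs from $4$ to $4$. Substitute $v_i=\tau^ia_i\tau^{1-i}$. The new word still runs from $4$ to $4$.

Consider a letter $a=a_i^{\pm1}$ of the new word, and suppose it takes $z$ to $z'$ in this run. Let $\eta$ be the exponent sum of $\tau$ before it, so that $\eta\le2kn+k\le h$. By Lemma~\ref{L:raise}, $\theta^{\eta-h}(a)$ runs from $z+h-\eta$ to $z'+h-\eta$. A letter $\tau^{\pm1}$ changes the current integer and $\eta$ by the same amount, so these runs join up. Together they run from $4+h$ to $4+h'$. Since $\tau a\tau\inv=\theta(a)$, the product of the words $\theta^{\eta-h}(a)$ freely reduces to $u$.
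\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:WP}]
Let $w$ be a word of length $n$ on the generators of $\Gamma_k$. Let $h_j$ be $(2k+1)n+k$ minus the exponent sum of $\tau$ in the first $j$ letters. Then $2kn+k\le h_j=O(n)$. If the $j$-th letter is $a=a_i^{\pm1}$, put $u_j=\theta^{-h_j}(a)$, and otherwise put $u_j=1$. Deleting the $p^{\pm1}$ from the letters in positions $j+1,\ldots,j'$ leaves a word representing
\begin{equation}\label{E:segment}
\tau^{h_j}\,(u_{j+1}\cdots u_{j'})\,\tau^{-h_{j'}} .
\end{equation}

\emph{Storing elements of $F$.} We have
\begin{equation}\label{E:theta}
\theta^{-e}(a_i)=\theta^{-(e-1)}(a_i)\;\theta^{-e}(a_{i-1})\inv\qquad(i>1).
\end{equation}
By induction $\theta^{-e}(a_i)$ has length at most $(e+1)^{i-1}$ for $e\ge0$. So all the words we meet have length $n^{O(k)}$.

We store each reduced word, and its inverse, in two ways: as a string in the structure of \cite{MSU}, and as an AVL tree whose leaves are its letters. Trees share their subtrees and are never altered. They have depth $O(\log n)$, and splitting or joining them creates $O(\log^2n)$ new nodes (compare \cite{Rytter}). Replacing each leaf by the $O(1)$ instructions for its letter makes the trees into a straight-line program.

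To multiply $u$ by $u'$, find the longest common prefix of $u\inv$ and $u'$, split off the cancelling parts, and join what remains. We first compute all the $\theta^{-e}(a_i)$ with $0\le e\le\max_jh_j$. By \eqref{E:theta} this takes $O(n)$ multiplications.

\emph{Britton reduction.} Read $w$ from left to right, keeping a stack of \emph{segments} separated by letters $p^{\pm1}$. A segment is an element \eqref{E:segment}, stored as $j$, $j'$ and the reduced product $u_{j+1}\cdots u_{j'}$. A letter other than $p^{\pm1}$ extends the top segment, at the cost of one multiplication.

On reading $p^\epsilon$, check whether the last separator is $p^{-\epsilon}$ and the top segment lies in $H$. By Proposition~\ref{P:high}, the second test is a single query. If both hold, discard the two letters $p^{\pm1}$ and multiply the top two segments together. This is legitimate because $p$ centralizes $H$. Otherwise push $p^\epsilon$ and start an empty segment.

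A segment lying between two opposite separators was found not to be in $H$ when the later separator was pushed, and it has not changed since. So by Britton's Lemma, $w=1$ in $\Gamma_k$ if and only if at the end there are no separators, the remaining word of $F$ is empty, and $h_n=h_0$.

We have used $O(n)$ multiplications and $O(n)$ queries. Proposition~\ref{P:SLP}, with $\Delta=O(\log n)$ and $M=O(n\log^2n)$, gives a total time of $O(n\log^cn)$ for an absolute constant $c$.
\end{proof}

The same Britton reduction can be run on uncompressed words, using Theorem~\ref{T:MP} for each membership test and \alg{Settle} for the final test of triviality. That solves the word problem in time $O(k^3n^2)$, which is polynomial even when $k$ is part of the input. Whether the word problem of every $\Gamma_k$ can be solved in linear time remains open.

\end{document}
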